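\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\sub}[1]{\medskip\noindent{\slshape\sffamily #1}\par\smallskip}
\newcommand{\step}[1]{\smallskip\noindent{\slshape\sffamily Step #1.}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Uniformly tame structures]{Uniformly Tame Structures and $J$-Holomorphic Curves of Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge 2$ we construct a uniformly tame almost complex structure on $\rr^{2n}$ which has no holomorphic curves of polynomial growth and no proper holomorphic curves of quadratic area growth. Thus Bangert's theorem on complex lines fails, for lines of polynomial growth, once periodicity is dropped. We also prove that such lines do exist when the distortion of the structure is less than $\sqrt2$.
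\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex structure $J$ of bounded dilatation on the plane is globally standard. By the measurable Riemann mapping theorem there is a $J$-holomorphic homeomorphism $\cc\to\rr^2$, and being quasiconformal it grows at most polynomially, see \cite{AIM}.

Two well known results play a similar role on $\rr^{2n}=\cc^n$, for structures $J$ tamed by the standard symplectic form $\omega$. If $J$ is standard outside a compact set, Gromov's theorem \cite{Gr} provides \emph{complex lines}, i.e.\ non-constant $J$-holomorphic maps $\cc\to\rr^{2n}$, of linear growth. If $J$ is periodic, Bangert's theorem \cite{B} provides a complex line with bounded derivative. All three situations belong to the following class, studied in \cite{B}.

\begin{itemize}
\item An almost complex structure $J$ on $\rr^{2n}$ is \emph{uniformly tame}, with \emph{distortion} at most $K\ge1$, if for all tangent vectors $v$
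\begin{equation}\label{tame}
|v|^2+|Jv|^2\le (K+K^{-1})\,\omega(v,Jv).
\end{equation}
\end{itemize}
Such a $K$ exists exactly when $J$ is bounded and $\omega(v,Jv)\ge c|v|^2$ for some $c>0$. For $n=1$ the distortion is the usual dilatation.

For every uniformly tame $J$ Bangert produced holomorphic discs of arbitrarily large radius with derivative of norm one at the center. He used periodicity to keep the centers in a compact set. This leaves the question whether periodicity is needed: does every uniformly tame structure have a complex line of polynomial growth? We show that the answer is negative for all $n\ge2$, and that allowing curves of higher genus does not help.

An \emph{affine curve} is a compact connected Riemann surface with finitely many points removed. A map $u$ defined on it has \emph{polynomial growth} if $|u|\le C|z|^{-d}$ near each puncture, for some $C$ and $d$, where $z$ is a local coordinate centered at the puncture.

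\begin{thm}\label{main}
For every $n\ge2$ there is a smooth, $\omega$-compatible, uniformly tame structure $J$ on $\rr^{2n}$ such that every $J$-holomorphic map of polynomial growth from $\cc$, or from any affine curve, is constant. It can be chosen so that
\begin{equation}\label{decay}
|\nabla^mJ(x)|\le C_m|x|^{-m}\log|x|\qquad\text{for } |x|\ge2,\ m\ge1 .
\end{equation}
\end{thm}

In $\cc^n$ algebraic curves are also characterized by the growth of their area. Our structure has no algebraic curves in that sense either.

\begin{thm}\label{area}
The structure in Theorem \ref{main} can be chosen so that, in addition, every non-constant proper $J$-holomorphic map $u:Y\to\rr^{2n}$, from a Riemann surface of arbitrary topological type, satisfies
\[
\limsup_{r\to\infty}\ r^{-2}\int_{\{|u|\le r\}}u^*\omega=+\infty .
\]
\end{thm}

Such examples require a definite amount of distortion.

\begin{thm}\label{small}
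Let $J$ be a continuous structure on $\rr^{2n}$ with distortion at most $K<\sqrt2$. For all $p\in\cc^n$ and $v\in\cc^n\setminus\{0\}$ there is a complex line $u$ with
\[
u(0)=p,\qquad \frac1{2\pi}\int_0^{2\pi}u(e^{i\vartheta})e^{-i\vartheta}d\vartheta=v,\qquad |u(z)|\le C(1+|z|)^{\sqrt2}.
\]
\end{thm}

Here $u$ is continuous and of class $W^{1,2}_{loc}$, and it is smooth if $J$ is.

\medskip\noindent{\slshape\sffamily Notes.} 1) We do not decide whether every uniformly tame structure has a complex line when no condition at all is put on the growth. We do not know it even for the structure of Theorem \ref{main}. Nor do we claim that $\sqrt2$ is the best constant in Theorem \ref{small}.

\smallskip\noindent 2) The later results that we know of are existence theorems under additional hypotheses. Li and Wu \cite{LW} extended Bangert's construction of large discs to asymptotically standard manifolds. Cattalani \cite{C}, and Liu, Yang and You \cite{LYY}, obtained complex lines in further classes of compact manifolds. Gaussier and Sukhov \cite{GS} constructed lines close to the affine ones for small deformations of the standard structure which are controlled at infinity. Theorem \ref{small} asks neither for decay nor for bounds on derivatives.

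\smallskip\noindent 3) The construction lengthens the closed orbits of a flow on the sphere by a spiral in the style of Wilson's plug \cite{W}. The point is that this can be done while the flow stays \emph{uniformly} transverse to the contact structure. Our energy estimates use a variant of Hofer's energy \cite{H}. The principle that holomorphic curves with bounded energy approach closed orbits also comes from \cite{H}. For what happens in the absence of closed orbits see Fish and Hofer \cite{FH}.

\section{Transverse Flows and Uniformly Tame Structures}

\sub{2.1. The ellipsoid}

Let $\lambda_0=\frac12\sum(x_kdy_k-y_kdx_k)$, so that $d\lambda_0=\omega$. Fix rationally independent numbers $a_1,\dots,a_n>0$ and set
\[
S=\Big\{\sum a_k|z_k|^2=1\Big\},\qquad \lambda=\lambda_0|_S,\qquad \xi=\ker\lambda .
\]
The Reeb field $R$ of $\lambda$ generates the flow $z_k\mapsto e^{2ia_kt}z_k$. Its only closed orbits are the $n$ circles $\gamma_k$ lying on the coordinate axes.

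Near $\gamma_k$ we use the local coordinates $t=(\arg z_k)/2a_k$ and $z_le^{-2ia_lt}$, $l\ne k$. A turn around $\gamma_k$ multiplies each of the complex coordinates by a constant of modulus one. Call one of them $\zeta$, and let $w\in\cc^{n-2}$ stand for the others. If $n=2$, the terms containing $w$ are absent. With obvious notation,
\[
R=\partial_t,\qquad \lambda=dt+\lambda_\zeta+\lambda_w,\qquad d\lambda=\omega_\zeta+\omega_w .
\]
Fix a $d\lambda$-compatible complex structure $J_\xi$ on $\xi$ which, in disjoint tubes $U_k=\{|\zeta|^2+|w|^2<r_0\}$ around the $\gamma_k$, is the one induced by the projection to $(\zeta,w)$.

Identify $\rr\times S$ with $\rr^{2n}\setminus\{0\}$ by $(s,x)\mapsto e^sx$, and put $s=-\infty$ at the origin. Then
\[
\lambda_0=e^{2s}\lambda,\qquad \omega=e^{2s}\hat\omega,\qquad \hat\omega=2ds\wedge\lambda+d\lambda .
\]
Let $J_0$ be the structure on $\rr\times S$ with $J_0\partial_s=R$ and $J_0|_\xi=J_\xi$, and let
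\[
h=ds^2+\lambda^2+d\lambda(\cdot,J_0\cdot).
\]
The metric $e^{2s}h$ is comparable to the Euclidean one. In Sections 2 and 3, norms of tangent vectors and forms, as well as lengths, are taken with respect to $h$. We write $d^cf=-df\circ J$ for the structure $J$ under consideration. For $J_0$ we have $d^cs=\lambda$.

We need a second $J_0$-plurisubharmonic function besides $s$. In $U_k$ let $G$ be a regularized maximum of $|\zeta|^2+|w|^2$ and $\frac12|w|^2+r_1$, with $r_1>0$ small. It is smooth and plurisubharmonic in $(\zeta,w)$. It equals the first function near $\partial U_k$, and the second one in a thinner tube $U_k'$. Put $f=\frac14(G-|\zeta|^2-|w|^2)$ in each $U_k$ and $f=0$ elsewhere. We may assume that $0\le f\le 1$. Set
\[
\rho=s+f,\qquad \lambda'=d^c\rho .
\]
The projection to $(\zeta,w)$ is $J_0$-holomorphic, so $\lambda'=dt+\frac14d^cG$ in $U_k$. Thus $\lambda'$ is a form on $S$, and
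\begin{equation}\label{lprime}
\lambda'(R)=1,\quad \iota_Rd\lambda'=0,\quad d\lambda'(v,J_0v)\ge0,\quad d\lambda'=\tfrac12\omega_w\ \text{ in } U'_k .
\end{equation}

\sub{2.2. Making the closed orbits long}

\begin{lem}\label{plug}
There are connected open sets $B_k\subset U_k'$, each contained in a coordinate chart as above, and a smooth family $\Psi_\tau$, $\tau\ge0$, of diffeomorphisms of $S$ with $\Psi_0=\mathrm{Id}$, such that:
\begin{itemize}
\item[(i)] all $\Psi_\tau$ are supported in a fixed compact subset of $\bigcup B_k$, and they preserve each $B_k$ and its coordinate $w$;
\item[(ii)] the field $V_\tau=(\Psi_\tau)_*R$ satisfies $\lambda(V_\tau)>0$, and the fields
\[
W_\tau=V_\tau/\lambda(V_\tau),\qquad X_\tau=(\partial_\tau\Psi_\tau)\circ\Psi_\tau^{-1}
\]
are bounded uniformly in $\tau$;
\item[(iii)] the least period $T_\tau$ of a closed orbit of $W_\tau$ tends to $+\infty$ with $\tau$.
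\end{itemize}
\end{lem}

\begin{proof}
The $(t,\zeta)$-space, with the contact form $dt+\lambda_\zeta$, contains arbitrarily small Legendrian circles through the origin. Indeed, any such circle can be shrunk by $(t,\zeta)\mapsto(\varepsilon^2t,\varepsilon\zeta)$. By the strict neighborhood theorem \cite[Theorem 6.2.2]{Ge}, a Legendrian circle has a neighborhood with coordinates $(q,p,r)\in S^1\times(-\eta,\eta)^2$ in which the circle is $\{p=r=0\}$ and the contact form is $dr+p\,dq$.

Let $B_k\subset U'_k$ be the product of such a neighborhood with $\{|w|<\eta\}$. In $B_k$
\[
\lambda=dr+p\,dq+\lambda_w,\qquad R=\partial_r,
\]
and $\gamma_k$ contains a segment $\{q=q_0,\ p=0,\ w=0,\ |r|<\eta\}$.

Fix $0<\delta<\eta/2$. Multiply $r\partial_p$ by a compactly supported function of $(p,r,w)$ equal to $1$ where $|p|,|r|,|w|\le2\delta$. The time $\nu$ flow of this field changes only $p$, into a function $P_\nu(p,r,w)$. We have $P_1=p+r$ where $|p|,|r|,|w|\le\delta$.

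Take a smooth function $g=g_1(p,w)g_2(r)$, where
\begin{itemize}
\item $g_1\ge0$ is supported in $\{|p|\le\delta/4,\ |w|\le\delta\}$, and $g_1(0,0)=1$;
\item $g_2$ is supported in $[-\delta,\delta]$, equals $-1$ on $[-\delta/2,\delta/2]$, and $rg_2'(r)\ge0$.
\end{itemize}
Where $\partial_rg\ne0$, the numbers $p+r$, $r$ and $\partial_rg$ have the same sign, and $|p+r|\ge\delta/4$. Hence
\begin{equation}\label{sign}
P_1\,\partial_rg\ge\tfrac\delta4|\partial_rg| .
\end{equation}
Choose a smooth function $\nu(\tau)\in[0,1]$ with $\nu(0)=0$ and $\nu=1$ for $\tau\ge\frac12$. Choose a smooth function $N(\tau)\ge0$ with $N=0$ for $\tau\le\frac12$ and $N=\tau$ for $\tau\ge1$. In each $B_k$ set
\[
\Psi_\tau(q,p,r,w)=\big(q+N(\tau)g,\ P_{\nu(\tau)},\ r,\ w\big),
\]
and extend by the identity. Property (i) is clear. So is the bound on $X_\tau$, since $X_\tau\circ\Psi_\tau=g\,\partial_q$ for $\tau\ge1$.

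At the image point, $V_\tau=\partial_r+(\partial_rP_\nu)\partial_p+N(\partial_rg)\partial_q$. Since $\nu=1$ whenever $N\neq0$, inequality \eqref{sign} gives
\[
\lambda(V_\tau)=1+NP_\nu\,\partial_rg\ge1+\tfrac\delta4N|\partial_rg|,\qquad |V_\tau|\le C(1+N|\partial_rg|).
\]
This proves (ii). Finally, the closed orbits of $W_\tau$ are the curves $\Psi_\tau(\gamma_k)$. As $\lambda(W_\tau)=1$, their periods are
\[
\int_{\Psi_\tau(\gamma_k)}\lambda\ \ge\ \tfrac\delta4N\int|g_2'|\,dr=\tfrac\delta2N(\tau).\qedhere
\]
\end{proof}

\sub{2.3. The almost complex structures}

Fix $c_0>0$ such that $c_0|d\lambda(X_\tau,W_\tau)|\le1$ for all $\tau$. A smooth function $\tau(s)$ will be called \emph{admissible} if $\tau=0$ for $s\le1$ and $0\le\tau'\le c_0$. For such a function put
\[
\Phi(s,x)=(s,\Psi_{\tau(s)}x),\qquad E=\Phi_*\partial_s=\partial_s+\tau'X_\tau,\qquad W=W_{\tau(s)} .
\]
The fields $E$ and $W$ are uniformly bounded, and
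\[
\hat\omega(E,W)=2+\tau'd\lambda(X_\tau,W_\tau)\ge1 .
\]
They therefore span a symplectic plane field $F$. Let $F^\omega$ be its symplectic orthogonal, and let $v^\perp$ be the component of $v$ in $F^\omega$. Since
\[
v-v^\perp=\frac{\hat\omega(v,W)E+\hat\omega(E,v)W}{\hat\omega(E,W)},
\]
the splitting $F\oplus F^\omega$ has uniformly bounded projections. Hence $\hat\omega$ is uniformly non-degenerate on $F^\omega$.

Define $J$ on $F$ by $JE=W$, $JW=-E$. On $F^\omega$ write $\hat\omega=h(A\cdot,\cdot)$ and put $J=A(-A^2)^{-1/2}$. Then $J$ is smooth and $\omega$-compatible, and
\begin{equation}\label{unif}
|Jv|\le C|v|,\qquad \hat\omega(v,Jv)\ge c|v|^2,
\end{equation}
with constants independent of the admissible function.

For $s\le1$ we have $J=J_0$. The space of compatible linear structures is contractible, so we can modify $J_0$ in $\{s<-3\}$, once and for all, into a compatible structure which is smooth at the origin. We also modify $h$ there into a smooth metric on $\rr^{2n}$. By \eqref{unif}, each admissible function now gives a uniformly tame structure on $\rr^{2n}$.

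\sub{2.4. Positive exact forms}

When $\tau$ is eventually constant, $J$ is also tamed by forms whose primitives grow as slowly as we wish.

\begin{lem}\label{forms}
Let $\tau$ be admissible and constant for $s\ge \bar s$, where $\bar s\ge1$. There are a $1$-form $\alpha$ on $\rr\times S$, a $1$-form $\theta_0$ on $\rr^{2n}$, and a constant $c>0$, all depending on $\tau$, with the following properties.
\begin{itemize}
\item[(a)] On $\{s\ge-3\}$ we have $\alpha(E)=0$, $\alpha(W)\ge c$ and $d\alpha(v,Jv)\ge c|v^\perp|^2$. On $\{s\ge\bar s\}$ the form $\alpha$ is invariant under translations in $s$.
\item[(b)] $\theta_0=\alpha$ on $\{s\ge0\}$. Moreover $d\theta_0(v,Jv)\ge0$ everywhere, and $d\theta_0(v,Jv)\ge c|v|^2$ on $\{s\le-\frac12\}$.
\item[(c)] If $\psi(s)$ is smooth, vanishes for $s\le-1$, and $0\le\psi'\le c$, then
\[
d(\theta_0+\psi\alpha)(v,Jv)\ge\tfrac12d\theta_0(v,Jv)+c\,\psi'(s)|v|^2 .
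\]
\end{itemize}
\end{lem}

\begin{proof}
Put $\alpha=\Phi_*(\lambda+M\lambda')$, with $M>0$ to be chosen. By \eqref{lprime}, $\alpha(E)=0$, $\alpha(W)>0$, and $F$ lies in the kernel of $d\alpha$. Off the sets $\rr\times B_k$ we have $J=J_0$, $F^\omega=\xi$ and $d\alpha(v,Jv)\ge d\lambda(v,Jv)=|v^\perp|^2$.

Over $\rr\times B_k$ split the tangent space as $D\oplus H$, where
\[
D=\ker dw,\qquad H=\{Z-\lambda_w(Z)R:\ Z\in\cc^{n-2}\}.
\]
This splitting is orthogonal for $\hat\omega$ and for $h=ds^2+\lambda^2+|d\zeta|^2+|dw|^2$. As $\Phi$ preserves $w$, we have $F\subset D$ and $F^\omega=(F^\omega\cap D)\oplus H$. Hence $J$ preserves both summands and acts on $H\cong\cc^{n-2}$ as multiplication by $i$. It follows that
\[
d\alpha(v,Jv)=(\Phi_*d\lambda)(v,Jv)+\tfrac M2|dw(v)|^2 .
\]
The kernel of the restriction of $\Phi_*d\lambda$ to $D$ is exactly $F$. So the first term does not vanish on non-zero vectors of the plane $F^\omega\cap D$. It is positive on them for $s\le1$, hence for all $s\ge-3$ by connectedness. The second term is non-negative, and on $F^\omega$ it vanishes only on that plane. All our data are translation invariant for $s\ge\bar s$. By compactness, the sum is uniformly positive definite on $F^\omega$ if $M$ is large. This gives (a).

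For $v=aE+bW+v^\perp$ we have
\[
(ds\wedge\alpha)(v,Jv)=\alpha(W)(a^2+b^2)+O(|v||v^\perp|).
\]
Together with (a) this yields, on $\{s\ge-3\}$,
\begin{equation}\label{dsalpha}
(ds\wedge\alpha)(v,Jv)\ge c'|v|^2-C\,d\alpha(v,Jv).
\end{equation}

Take a smooth function $\varphi$ with $\varphi=e^{2s}$ for $s\le-3$, $\varphi'>0$ for $s<0$ and $\varphi=1$ for $s\ge0$. Take a smooth non-decreasing function $\chi_0$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Set
\[
\theta_0=\varphi(s)\lambda+M\chi_0(\rho)\lambda'\ \text{ for } s\le1,\qquad \theta_0=\alpha\ \text{ for } s\ge0 .
\]
The two definitions agree for $0\le s\le 1$, and $\theta_0=\lambda_0$ for $s\le-3$. For $-3\le s\le1$
\[
d\theta_0=\varphi'\,ds\wedge d^cs+\varphi\,d\lambda+M\chi_0'(\rho)\,d\rho\wedge d^c\rho+M\chi_0(\rho)\,d\lambda',
\]
and each term is non-negative on $(v,Jv)$. The first two terms give (b). The formula also shows that $d\alpha(v,Jv)\le C\,d\theta_0(v,Jv)$ on $\{s\ge-1\}$. Since $d(\psi\alpha)=\psi\,d\alpha+\psi'ds\wedge\alpha$, statement (c) follows from \eqref{dsalpha} after decreasing $c$.
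\end{proof}

\section{Long Orbits and Growth of Holomorphic Curves}

In \S\S 3.1--3.3 we fix an integer $j\ge1$ and an admissible function equal to $j$ for $s\ge s_j$. Let $J_j$ be the corresponding structure, and $\alpha,\theta_0$ the forms given by Lemma \ref{forms}. Constants may depend on these data unless the contrary is stated.

Fix $s^*\ge s_j$ such that $\{s<s^*\}$ contains the Euclidean ball $\{|x|\le j\}$. Fix a function $\psi_0$ as in Lemma \ref{forms}(c), with $\psi_0'\le c/2$, such that $\psi_0'>0$ on $[-\frac12,s^*)$ and $\psi_0$ is constant on $[s^*,\infty)$.

\sub{3.1. Almost tangent loops}

On $\{s\ge s_j\}$ we have $E=\partial_s$. Therefore $d^cs(\partial_s)=0$ and $d^cs(W)=1$ there.

\begin{lem}\label{loop}
For all $\Lambda,a>0$ there is $\varepsilon>0$ with the following property. If a smooth loop $\gamma:\rr/2\pi\mathbb Z\to\{s\ge s_j\}$ satisfies
\[
\int|\dot\gamma|^2\le\Lambda,\qquad \int|\dot\gamma^\perp|^2\le\varepsilon,\qquad \int_\gamma\alpha\ge a,
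\]
then $\int_\gamma d^cs\ge T_j/2$.
\end{lem}

\begin{proof}
Extend the data from $\{s\ge s_j\}$ to $\rr\times S$ by translation invariance. Suppose that there are counterexamples with $\varepsilon\to0$. After translations, a subsequence converges uniformly and weakly in $W^{1,2}$ to a loop $\gamma$. Integrals of smooth $1$-forms pass to the limit, so $\int_\gamma\alpha\ge a$ and $\int_\gamma d^cs\le T_j/2$. Also $\dot\gamma^\perp=0$ almost everywhere.

Thus $\dot\gamma=b_1\partial_s+b_2W$ with $b_1,b_2\in L^2$. By uniqueness for ordinary differential equations, the projection of $\gamma$ to $S$ is $\vartheta\mapsto x\big(\int_0^\vartheta b_2\big)$, where $x(\cdot)$ is a trajectory of $W$. Put $T=\int_0^{2\pi}b_2$. Then $x(T)=x(0)$ and
\[
0<\int_\gamma\alpha=\int_0^T\alpha(W)(x(t))\,dt .
\]
So $T>0$, and $T$ is a period of $W$. Hence $\int_\gamma d^cs=T\ge T_j$, a contradiction.
\end{proof}

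\sub{3.2. Growth along cylinders}

Put $d_j=T_j/20$.

\begin{prop}\label{cyl}
The following holds for all sufficiently large $L$. Let $Y$ be a compact bordered Riemann surface, made of a compact bordered surface $Y_0$ with at most $j$ boundary circles, and of conformal cylinders $[0,2L]\times\rr/2\pi\mathbb Z$ attached to these circles along $t=0$. If $u:Y\to\rr^{2n}$ is $J_j$-holomorphic and $s\circ u\le d_jL$, then
\[
\int_{Y_0\cap\{|u|\le j\}}u^*\omega<\frac1j .
\]
\end{prop}

\begin{proof}
The constants below do not depend on $L$, $Y$ or $u$. Fix a smooth non-decreasing function $\ell(s)$ with $\ell=0$ for $s\le-1$ and $\ell=s+1$ for $s\ge-\frac12$. Put
\[
\psi=\psi_0+\ell/L,\qquad \theta=\theta_0+\psi\alpha .
\]
On $\{s\le d_jL\}$ we have $\psi\le C$ and $|\theta|\le C$. For large $L$, Lemma \ref{forms} gives
\begin{equation}\label{lower}
d\theta(v,J_jv)\ge\tfrac12d\theta_0(v,J_jv),\qquad d\theta(v,J_jv)\ge\frac cL|v|^2
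\end{equation}
everywhere. Thanks to the term $\psi_0$, it also gives
\begin{equation}\label{ball}
d\theta(v,J_jv)\ge c\,\omega(v,J_jv)\qquad\text{on }\{|x|\le j\}.
\end{equation}

\step1 {\sl Energy bound.}
Let $\chi$ be equal to $1$ on $Y_0\cup\{t\le L\}$ and to $2-t/L$ for $L\le t\le2L$. Then $\int|d\chi|^2\le2\pi j/L$. By Stokes' formula and \eqref{lower},
\[
\int\chi^2u^*d\theta=-2\int\chi\,d\chi\wedge u^*\theta\le\frac{C}{\sqrt L}\Big(\int\chi^2|du|^2\Big)^{1/2}\le C\Big(\int\chi^2u^*d\theta\Big)^{1/2}.
\]
Hence $\int\chi^2u^*d\theta\le C$. On any of the cylinders, with holomorphic coordinate $t+i\vartheta$, we have $u_\vartheta=J_ju_t$. Set
\[
e(t)=\int_0^{2\pi}|u_\vartheta|^2d\vartheta,\qquad e_0(t)=\int_0^{2\pi}d\theta_0(u_\vartheta,J_ju_\vartheta)\,d\vartheta .
\]
Using \eqref{lower} again we obtain
\begin{equation}\label{energy}
\int_0^Le\,dt\le CL,\qquad \int_0^Le_0\,dt\le C .
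\end{equation}

Suppose from now on that the conclusion of the Proposition fails. By \eqref{ball}, $\int_{Y_0}u^*d\theta\ge c/j$. Denote by $\gamma_t$ the loop $u(t,\cdot)$. By Stokes' formula and the positivity of $d\theta$, on one of the cylinders
\begin{equation}\label{flux}
\int_{\gamma_t}\theta\ge a_0:=c/j^2\qquad\text{for all } t .
\end{equation}
We work on that cylinder.

\step2 {\sl Most of the loops are far out and almost tangent to $F$.}
Let $\Lambda$ be large. Call $t\in[0,L]$ \emph{good} if
\[
e(t)\le\Lambda,\qquad e_0(t)\le L^{-1/2},\qquad \gamma_t\subset\{s>s^*\}.
\]
The first two conditions are controlled by \eqref{energy}. For the third one consider $\mathcal A(t)=\int_{\gamma_t}\lambda_0$. By \eqref{flux},
\[
\mathcal A'(t)=\int_0^{2\pi}\omega(u_t,u_\vartheta)\,d\vartheta\ge c\,e(t)\ge c'\Big(\int_{\gamma_t}\theta\Big)^2\ge c'a_0^2 .
\]
A loop with $e(t)\le\Lambda$ which meets $\{s\le s^*\}$ has bounded length, and stays in a compact set depending only on $\Lambda$. For such a loop $|\mathcal A(t)|$ is bounded in terms of $\Lambda$. So the corresponding $t$ lie in an interval whose length is at most a constant $C(\Lambda)$. If $\beta L$ denotes the measure of the set of $t\in[0,L]$ which are not good, we conclude that
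\begin{equation}\label{bad}
\beta\le C\Lambda^{-1}+CL^{-1/2}+C(\Lambda)L^{-1}.
\end{equation}

\step3 {\sl If $L$ is large in terms of $\Lambda$, then $\int_{\gamma_t}d^cs\ge T_j/2$ for all good $t$.}
On a good loop $\theta=(1+\psi)\alpha$, the function $\psi_0$ is constant, and $s$ varies by at most $\sqrt{2\pi\Lambda}$. If $\bar\psi$ is one of the values of $\psi$ on the loop, then
\[
a_0\le\int_{\gamma_t}\theta\le(1+\bar\psi)\int_{\gamma_t}\alpha+C\Lambda/L .
\]
As $0\le\bar\psi\le C$, the integral $\int_{\gamma_t}\alpha$ is bounded below by a positive constant for large $L$. By Lemma \ref{forms}(a), $\int|\dot\gamma_t^\perp|^2\le CL^{-1/2}$. So Lemma \ref{loop} applies.

\step4 {\sl The map grows too fast.}
The function
\[
\mu(t)=\int_0^{2\pi}\max\{s(u(t,\vartheta)),0\}\,d\vartheta
\]
is Lipschitz, with $0\le\mu\le2\pi d_jL$ and $|\mu'|\le C\sqrt e$. For good $t$
\[
\mu'(t)=\int_0^{2\pi}ds(u_t)\,d\vartheta=\int_{\gamma_t}d^cs\ge T_j/2 .
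\]
By \eqref{energy} and the Cauchy--Schwarz inequality, the integral of $|\mu'|$ over the remaining $t$ is at most $CL\sqrt\beta$. Therefore
\[
\frac{\pi}{10}T_j=2\pi d_j\ge\frac{\mu(L)-\mu(0)}L\ge\frac{1-\beta}2\,T_j-C\sqrt\beta .
\]
The last constant does not depend on $\Lambda$. By \eqref{bad} we can make $\beta$ as small as we like, by choosing first $\Lambda$ and then $L$. Since $\pi/10<1/2$, this is a contradiction.
\end{proof}

\sub{3.3. Growth of area}

\begin{prop}\label{slab}
There is $c_1>0$, independent of $j$ and of the admissible function, such that the following holds for all sufficiently large integers $L$. Let $u:Y\to\rr^{2n}$ be proper, and holomorphic for a structure equal to $J_j$ on $\{s\le2L\}$. If $\int_{\{|u|\le j\}}u^*\omega\ge1/j$, then for some $\sigma\in[L,2L]$
\[
\int_{\{s\circ u\le\sigma\}}u^*\omega>c_1T_je^{2\sigma}.
\]
\end{prop}

\begin{proof}
Let $L>s^*$, and suppose that there is no such $\sigma$. By \eqref{unif}, the $h$-area of $u$ over each slab $\{m\le s\le m+1\}$, $m=L,\dots,2L-1$, is at most $C_1c_1T_j$, and $|d^cs|\le C_1$ there. Here $C_1$ is independent of $j$ and of the admissible function. We take $c_1=1/(7C_1^2)$ and put $l_0=3C_1c_1T_j$.

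For a regular value $\sigma\in[L,2L]$ of $s\circ u$, let $\Gamma_\sigma$ be the restriction of $u$ to the oriented boundary of $\{s\circ u\le\sigma\}$. It is a finite union of immersed loops. The function
\[
I(\sigma)=\int_{\Gamma_\sigma}\alpha=\int_{\{s\circ u\le\sigma\}}u^*d\theta_0
\]
is non-decreasing. By Lemma \ref{forms},
\[
(1+\psi_0(s^*))\,I(\sigma)=\int_{\{s\circ u\le\sigma\}}u^*d(\theta_0+\psi_0\alpha)\ge c\int_{\{|u|\le j\}}u^*\omega .
\]
So $I\ge a$, where $a>0$ does not depend on $L$ or $u$.

By the coarea formula the last slab contains a regular level of length at most $l_0$. Hence $I\le C$ on $[L,2L-1]$, and over one of the first $L-1$ slabs $\int u^*d\alpha\le C/(L-1)$. We apply to this slab the coarea formula, the Cauchy--Schwarz inequality and Lemma \ref{forms}(a). They show that the mean over $\sigma$ of $\int_{\Gamma_\sigma}|\dot\gamma^\perp|$ is at most $CL^{-1/2}$, while the mean length of $\Gamma_\sigma$ is at most $l_0/3$. So for some regular value $\sigma$
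\[
\operatorname{length}(\Gamma_\sigma)\le l_0,\qquad \int_{\Gamma_\sigma}|\dot\gamma^\perp|\le 3CL^{-1/2}.
\]

Since $I(\sigma)\ge a$, some loop $\gamma$ of $\Gamma_\sigma$, of length $l>0$, has $\int_\gamma\alpha\ge al/l_0$. On the other hand $\int_\gamma\alpha\le Cl^2$. This is clear for long loops, and for short ones it follows by subtracting a constant form in a chart. Hence $l\ge a/(Cl_0)$ and $\int_\gamma\alpha\ge a^2/(Cl_0^2)$.

Parametrize $\gamma$ with constant speed. Then $\int|\dot\gamma|^2\le l_0^2$ and $\int|\dot\gamma^\perp|^2\le CL^{-1/2}$. For large $L$, Lemma \ref{loop} gives
\[
\tfrac12T_j\le\int_\gamma d^cs\le C_1l_0=\tfrac37T_j,
\]
which is absurd.
\end{proof}

\sub{3.4. Proof of Theorems \ref{main} and \ref{area}}

Fix a smooth function $\tau_*$ with $0\le\tau_*'\le c_0$, equal to $0$ for $s\le0$ and to $1$ for $s\ge l_*$. We shall take the structure $J$ given by
\[
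\tau(s)=\sum_{j\ge0}\tau_*(s-\sigma_j),
\]
where $\sigma_0=1$ and the other $\sigma_j$ are chosen by induction.

Suppose that $\sigma_0,\dots,\sigma_{j-1}$ are known. The sum of the first $j$ terms is admissible, and equals $j$ for $s\ge s_j:=\sigma_{j-1}+l_*$. Let $J_j$ be its structure. Take an integer $L_j\ge j$ for which Propositions \ref{cyl} and \ref{slab} hold, and choose
\[
\sigma_j>\max\{s_j,\ d_jL_j,\ 2L_j\}.
\]
Then $\tau$ is admissible, so $J$ is smooth, compatible and uniformly tame. Moreover $J=J_j$ on $\{s\le\sigma_j\}$.

On $\{\sigma_j\le s\le\sigma_{j+1}\}$ we have $\tau(s)=j+\tau_*(s-\sigma_j)$. There $J$ is obtained by a dilation from a structure which depends only on $j$ and is dilation invariant outside a bounded range of $s$. So $|\nabla^mJ|\le C_{j,m}|x|^{-m}$ on that set, with constants independent of the sequence $(\sigma_j)$. We require also that $\sigma_j\ge C_{j,m}$ for $m\le j$. This gives \eqref{decay}.

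Let $u$ be a non-constant $J$-holomorphic map of polynomial growth on an affine curve. Write the curve as the union of a compact surface $Y_0$, with $\int_{Y_0}u^*\omega>0$, and of finitely many half-cylinders $\{t\ge0\}$. On these $s\circ u\le C+d\cdot t$. Since $d_j\to\infty$ by Lemma \ref{plug}(iii), for large $j$
\[
s\circ u\le d_jL_j\qquad\text{on } Y_0\cup\{t\le2L_j\}.
\]
In particular $u$ is $J_j$-holomorphic on this surface. For large $j$, there are also at most $j$ punctures, $|u|\le j$ on $Y_0$, and $\int_{Y_0}u^*\omega\ge1/j$. This contradicts Proposition \ref{cyl}, and Theorem \ref{main} is proved.

If $u$ is non-constant and proper, Proposition \ref{slab} applies to it with $L=L_j$ for every large $j$. As $e^s$ is comparable to $|x|$ and $T_j\to\infty$, Theorem \ref{area} follows. \qed

\section{Complex Lines in Structures of Small Distortion}

In this section and in the Appendix, $|\cdot|$ is the Euclidean norm.

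\sub{4.1. The equation and its linear part}

Put $k=(K-1)/(K+1)$ and $\kappa=3+2\sqrt2$. The hypothesis $K<\sqrt2$ means that $k\kappa<1$. We have
\[
|v\mp iJv|^2=|v|^2+|Jv|^2\pm2\omega(v,Jv).
\]
So by \eqref{tame} the real-linear operator $Q=(\mathrm{Id}+iJ)(\mathrm{Id}-iJ)^{-1}$ is well defined and has norm at most $k$. It depends continuously on the point. The equation $u_y=J(u)u_x$ is equivalent to
\begin{equation}\label{belt}
u_{\bar z}=Q(u)u_z .
\end{equation}

Let $\mathcal H$ be the Hilbert space of maps $f:\cc\to\cc^n$ with
\[
\|f\|^2=\int_{|z|\le1}|f|^2|z|^{-\sqrt2}\,dxdy+\int_{|z|\ge1}|f|^2|z|^{-2\sqrt2}\,dxdy<\infty .
\]
It contains the constants. For $f\in C_0^\infty(\cc\setminus\{0\},\cc^n)$ set
\[
\mathcal Pf=f*\frac1{\pi z}-b_0-b_1z,\qquad \mathcal Sf=(\mathcal Pf)_z .
\]
The vectors $b_0,b_1$ are chosen so that $\mathcal Pf(0)=0$ and the coefficient of $e^{i\vartheta}$ in the Fourier series of $\mathcal Pf$ on the unit circle vanishes. Then $(\mathcal Pf)_{\bar z}=f$, and Lemma \ref{weight} of the Appendix gives
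\begin{equation}\label{norm}
\|\mathcal Sf\|\le\kappa\|f\|,\qquad \Big|\int_0^{2\pi}\mathcal Pf(re^{i\vartheta})\,d\vartheta\Big|\le Cr^{1/\sqrt2}\|f\|\quad(r\le1).
\end{equation}
By the Poincar\'e inequality, $\mathcal P$ extends to a continuous operator $\mathcal H\to W^{1,2}_{loc}$. The formulas for its derivatives, the vanishing of the Fourier coefficient, and \eqref{norm} remain true for the extension.

\sub{4.2. Proof of Theorem \ref{small}}

We freeze the coefficient in \eqref{belt}, solve the linear equation by contraction, and then apply a fixed point theorem. This scheme goes back to \cite{NW}. It is used for small discs in continuous structures in \cite[\S5.1]{IR}, and for global problems on the disc in \cite{ST}.

Let $\mathcal B\subset\mathcal H$ be the closed ball of radius $k\|v\|/(1-k\kappa)$ centered at $0$. It is convex, and it is compact and metrizable in the weak topology. For $f\in\mathcal B$ put $u_f=p+vz+\mathcal Pf$. By \eqref{norm} the equation
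\[
g=Q(u_f)(v+\mathcal Sg)
\]
has a unique solution $g=\Theta(f)$ in $\mathcal H$, and $\Theta(f)\in\mathcal B$.

If $f_m\to f$ weakly, then $u_{f_m}\to u_f$ in $L^2_{loc}$ by Rellich's theorem. Thus $Q(u_{f_m})\to Q(u_f)$ locally in measure. By dominated convergence,
\[
(1-k\kappa)\|\Theta(f_m)-\Theta(f)\|\le\big\|(Q(u_{f_m})-Q(u_f))(v+\mathcal S\Theta(f))\big\|\to0 .
\]
So $\Theta$ is continuous, and it has a fixed point $f$ by the Schauder--Tychonoff theorem.

The map $u=u_f$ solves \eqref{belt}. Its first Fourier coefficient on the unit circle is $v$, so it is not constant. Since $\nabla u\in\mathcal H$,
\begin{equation}\label{growth}
\int_{|z|\le r}|\nabla u|^2\le Cr^{2\sqrt2}\qquad(r\ge1).
\end{equation}

It remains to pass to pointwise bounds. Let $\mathcal A(r)$ be the integral of $u^*\omega$ over the disc of radius $r$ around an arbitrary point. Stokes' formula, Wirtinger's inequality and \eqref{tame} give, for almost all $r$,
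\[
\mathcal A(r)\le\frac12\int_0^{2\pi}|u_\vartheta|^2d\vartheta\le\frac12(K+K^{-1})\,r\mathcal A'(r).
\]
Hence $r^{-2/(K+K^{-1})}\mathcal A(r)$ is non-decreasing. By \eqref{tame} and Morrey's Dirichlet growth theorem \cite[Theorem 3.5.2]{M}, $u$ is H\"older continuous, and its oscillation on $\{|z|\le r\}$ is at most $C\big(\int_{|z|\le 3r}|\nabla u|^2\big)^{1/2}$. Now \eqref{growth} gives the required growth, and the second inequality in \eqref{norm} gives $u(0)=p$. \qed

\section{Appendix}

\sub{5.1. A weighted inequality for $\bar\partial$}

\begin{lem}\label{weight}
Let $u:\cc\to\cc^n$ be smooth with bounded gradient. Suppose that $u(0)=0$ and $\int_0^{2\pi}u(e^{i\vartheta})e^{-i\vartheta}d\vartheta=0$. Then, in the norm of $\mathcal H$,
\[
\|u_z\|\le\kappa\|u_{\bar z}\|,\qquad \Big|\int_0^{2\pi}u(re^{i\vartheta})\,d\vartheta\Big|\le Cr^{1/\sqrt2}\|u_{\bar z}\|\quad(r\le1).
\]
\end{lem}

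\begin{proof}
Put $a=1/\sqrt2$ and $b=\sqrt2$. Let $\phi(t)=at$ for $t\le0$ and $\phi(t)=bt$ for $t\ge0$. Write $z=e^{t+i\vartheta}$ and $u=\sum u_m(t)e^{im\vartheta}$. The Fourier coefficients of $2zu_z$ and $2\bar zu_{\bar z}$ are $u_m'+mu_m$ and $u_m'-mu_m$. Hence $\|u_z\|^2=\frac\pi2\sum D_m^+$ and $\|u_{\bar z}\|^2=\frac\pi2\sum D_m^-$, where
\[
D_m^\pm=\int_\rr|u_m'\pm mu_m|^2e^{-2\phi}dt .
\]
The second inequality follows by applying the Cauchy--Schwarz inequality to $u_0(t)=\int_{-\infty}^tu_0'$. For the first one we show that $D_m^+-D_m^-\le(\kappa^2-1)D_m^-$ for every $m$.

The function $g=u_me^{-\phi}$ and its derivative decay exponentially at both ends, because $a<1<b$. Integrating by parts and using $b-a=a$, we get
\[
D_m^\pm=\int\big(|g'|^2+(\phi'\pm m)^2|g|^2\big)dt-a|g(0)|^2 .
\]
In particular
\[
D_m^+-D_m^-=\int4m\phi'|g|^2dt,
\]
which settles the case $m\le0$.

If $m=1$, then $g(0)=0$ and $D_1^-\ge\int(\phi'-1)^2|g|^2$. For both values of $\phi'$ we have $\phi'+1=\kappa|\phi'-1|$, that is, $4\phi'=(\kappa^2-1)(\phi'-1)^2$. This settles the case $m=1$.

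Let $m\ge2$. From $a|g(0)|^2\le\int_{-\infty}^0(|g'|^2+a^2|g|^2)$ we obtain
\[
D_m^-\ge m(m-b)\int_{-\infty}^0|g|^2+(m-b)^2\int_0^\infty|g|^2 .
\]
It remains to observe that
\[
\frac{4ma}{m(m-b)}\le\frac{2\sqrt2}{2-\sqrt2}=\kappa-1<\kappa^2-1,\qquad \frac{4mb}{(m-b)^2}=\Big(\frac{m+b}{m-b}\Big)^2-1\le\kappa^2-1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{LYY}

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press (2009).

\bibitem[B]{B} V. Bangert, \emph{Existence of a complex line in tame almost complex tori}, Duke Math. J. {\bf 94} (1998), 29--40.

\bibitem[C]{C} S. Cattalani, \emph{Ahlfors currents and symplectic non-hyperbolicity}, arXiv:2504.10790.

\bibitem[FH]{FH} J. W. Fish, H. Hofer, \emph{Feral curves and minimal sets}, Ann. of Math. {\bf 197} (2023), 533--738.

\bibitem[GS]{GS} H. Gaussier, A. Sukhov, \emph{Stability of Stein structures on the Euclidean space}, arXiv:math/0701574.

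\bibitem[Ge]{Ge} H. Geiges, \emph{An Introduction to Contact Topology}, Cambridge Univ. Press (2008).

\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. {\bf 82} (1985), 307--347.

\bibitem[H]{H} H. Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. {\bf 114} (1993), 515--563.

\bibitem[IR]{IR} S. Ivashkovich, J.-P. Rosay, \emph{Boundary values and boundary uniqueness of $J$-holomorphic mappings}, arXiv preprint (2009).

\bibitem[LW]{LW} T.-J. Li, W. Wu, \emph{Note on a theorem of Bangert}, arXiv:1509.08128.

\bibitem[LYY]{LYY} Q. Liu, Y. Yang, Z. You, \emph{Brody hyperbolicity and genus-zero isoperimetric inequalities}, arXiv:2612.15120.

\bibitem[M]{M} C. B. Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer (1966).

\bibitem[NW]{NW} A. Nijenhuis, W. Woolf, \emph{Some integration problems in almost-complex and complex manifolds}, Ann. of Math. {\bf 77} (1963), 424--489.

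\bibitem[ST]{ST} A. Sukhov, A. Tumanov, \emph{Gromov's non-squeezing and Beltrami type equation}, Comm. Partial Differential Equations {\bf 39} (2014), 1898--1905.

\bibitem[W]{W} F. W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. {\bf 84} (1966), 529--536.

\end{thebibliography}

\end{document}
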